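\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cy}{{\rm c}}
\newcommand{\dv}{\operatorname{div}}
\title[Optimal damping around the dipole]{Inviscid damping around the symmetric dipole at optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
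\begin{document}
\begin{abstract}
We prove sharp Sobolev decay estimates for the two-dimensional Euler equation linearized at the flow with stream function $\cos x+\cos y$. For every $0\le s<4$ and every initial vorticity in $H^s$, the solution approaches a generalized zero mode at the rate $t^{-s}$ in $H^{-s}$. The rate, the regularity of the data and the range of $s$ are all optimal. In particular, the $t^{-1}$ decay of the velocity and the $t^{-2}$ decay of the stream function, which Dahne and Jia proved for $H^5$ data, hold for $H^1$ and $H^2$ data respectively. The proof combines a weighted limiting absorption principle with iterated commutators and Kato smoothing.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

On $\T^2=(\R/2\pi\Z)^2$, the vorticity of an ideal incompressible fluid solves
\[
 \partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega.
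\]
The symmetric dipole is the equilibrium with stream function $\Psi=\cos x+\cos y$. The separatrix $\{\Psi=0\}$ divides the torus into two cells, filled with closed streamlines around the centers $(0,0)$ and $(\pi,\pi)$. Linearization at this equilibrium gives
\begin{equation}\label{eq:lin}
 \partial_t\omega+L\omega=0,\qquad L=L_0(1+\Delta^{-1}),\qquad
 L_0=\sin y\,\partial_x-\sin x\,\partial_y .
\end{equation}
The datum $\omega_0=\omega(0)$ always has mean zero, and may be complex valued.

The four first harmonics are stationary for \eqref{eq:lin}. Let $Q$ be the orthogonal projection that removes them and the constants, and let $E=\operatorname{span}\{\sin x,\sin y,\cos x-\cos y\}$. These three functions are the images under $L_0$ of the $L^2$ functions
\[
 g_1=-y_c,\qquad g_2=x_c,\qquad
 g_3=\log\Big|\frac{\cos((x-y)/2)}{\cos((x+y)/2)}\Big|,
\]
where $(x_c,y_c)$ is the position relative to the center of the cell. Dahne and Jia \cite[Theorem 1.1]{DJ} proved that, if
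\begin{equation}\label{eq:orth}
 \omega_0\perp\ker L_0\qquad\text{and}\qquad \omega_0\perp g_1,g_2,g_3,
\end{equation}
then, with $\langle t\rangle=1+|t|$,
\begin{equation}\label{eq:DJ}
 \langle t\rangle\|\nabla\Delta^{-1}Q\omega(t)\|_{L^2}
 +\langle t\rangle^2\|\Delta^{-1}Q\omega(t)\|_{L^2}\lesssim\|\omega_0\|_{H^5}.
\end{equation}
Their projection removes only $E$. It agrees with $Q$ on these solutions, which remain orthogonal to $\Psi$.

We determine how many derivatives such estimates require, and how far the scale of rates extends.

\begin{theorem}\label{thm:main}
There is a linear map $\omega_0\mapsto\omega_\infty$, bounded on mean-zero $L^2(\T^2)$ and satisfying $L\omega_\infty\in E$, such that for every $0\le s<4$, $\omega_0\in H^s(\T^2)$ and $t\in\R$,
\begin{equation}\label{eq:main}
 \big\|\omega(t)-(\omega_\infty-tL\omega_\infty)\big\|_{H^{-s}}
 \le C_s\langle t\rangle^{-s}\|\omega_0\|_{H^s}.
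\end{equation}
If \eqref{eq:orth} holds, then $\omega_\infty\in E$, so that $\|Q\omega(t)\|_{H^{-s}}\le C_s\langle t\rangle^{-s}\|\omega_0\|_{H^s}$. In particular,
\begin{equation}\label{eq:main12}
 \|\nabla\Delta^{-1}Q\omega(t)\|_{L^2}\lesssim\langle t\rangle^{-1}\|\omega_0\|_{H^1},\qquad
 \|\Delta^{-1}Q\omega(t)\|_{L^2}\lesssim\langle t\rangle^{-2}\|\omega_0\|_{H^2}.
\end{equation}
\end{theorem}

The second theorem shows that the rate, the regularity and the range are optimal.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] There is a smooth datum satisfying \eqref{eq:orth} for which $\|Q\omega(t)\|_{H^{-s}}\ge c_s\langle t\rangle^{-s}$ for all $t\in\R$ and $s\ge0$, with $c_s>0$.
\item[(ii)] Let $s,s_1,s_2\ge0$. If $\|Q\omega(t)\|_{H^{-s_2}}\lesssim\langle t\rangle^{-s}\|\omega_0\|_{H^{s_1}}$ for all smooth data satisfying \eqref{eq:orth}, then $s_1\ge s$.
\item[(iii)] The estimate \eqref{eq:main} is false for every $s\ge4$.
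\end{enumerate}
\end{theorem}

\begin{remark}
Some comments on these statements are in order.
\begin{enumerate}
\item Compared with \eqref{eq:DJ}, Theorem \ref{thm:main} saves four derivatives for the velocity and three for the stream function. It also gives rates faster than $t^{-2}$, and it describes the solution when \eqref{eq:orth} fails.
\item The range $2\le s<4$ reflects vorticity depletion at the centers. For passive transport by $L_0$, the analogue of \eqref{eq:main} already fails at $s=2$; see Remark \ref{rem:passive}.
\item From \cite{DJ} we use only the identities for $L_0g_j$ and the results collected in Proposition \ref{prop:DJ}. These include an unweighted limiting absorption principle, which rests on the absence of nonzero eigenvalues \cite[Theorem 1.2]{DJ}, \cite{DJ2}.
\item Theorem 1.1 of \cite{DJ} also contains a pointwise depletion bound for $H^5$ data. We neither use nor improve that bound.
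\end{enumerate}
\end{remark}

\subsection{Background and related work}
For the Couette flow, each power of decay costs one derivative of the data; see Lin and Zeng \cite{LZ}. Wei, Zhang and Zhao \cite{WZZ} obtained the rates $t^{-1}$ and $t^{-2}$ at the same cost for spectrally stable monotone shear flows. Proofs by commutators were later given by Wei, Zhang and Zhu \cite{WZZhu}, who combine a vector field with space-time estimates, and by Grenier, Nguyen, Rousset and Soffer \cite{GNRS}, who use a conjugate operator.

Where the shear degenerates, the optimal rates depend on vorticity depletion. For vortices this effect was identified by Bassom and Gilbert \cite{BG} and proved by Bedrossian, Coti Zelati and Vicol \cite{BCV} and by Ionescu and Jia \cite{IJ}. The exponent $\sqrt{n^2+8}$ attached to the $n$th angular mode comes from these works. For non-monotone shear flows see \cite{WZZ2,BCJ,BCJ2}.

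For the dipole, Lin and Xu \cite{LX} proved damping in time average, without a rate. To our knowledge, \cite{DJ} is the only earlier work that gives rates.

\subsection{New difficulties and ingredients}
We keep the framework of \cite{DJ}: streamline coordinates, a resolvent equation whose source does not depend on the spectral parameter, and a spectral derivative that follows the critical layers. This derivative, and the weights we use at the centers, have predecessors in \cite{BCJ,BCJ2}. Expanding derivatives of a resolvent into iterated commutators goes back to Jensen, Mourre and Perry \cite{JMP}.

The proof in \cite{DJ} takes two spectral derivatives and subtracts their singular parts explicitly, spending additional derivatives of the data. We need up to four spectral derivatives and can afford no such loss. Three ingredients make this possible.

First, the radial vector field in the adapted derivative is singular at the centers, and it turns the harmless Taylor terms of the low angular modes into large errors. We add a term of order zero that annihilates these Taylor terms, and build the same correction into the norms. Every commutator then obeys one scaling rule (Lemma \ref{lem:comm}).

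Second, the vector field is not Lipschitz at the separatrix. Lemma \ref{lem:V} shows that all its iterates lose only powers of a logarithm. This extends the first- and second-order bounds in \cite[Lemma 2.4 and Section 6]{DJ}.

Third, when all derivatives fall on the data, only an $L^2$ bound remains. We estimate that term on average in the spectral parameter, by Kato's smoothing theory \cite{Kato}.

\subsection{Main ideas of the proof}
The correlation of $Q\omega(t)$ with a test function is the Fourier transform of a spectral measure. Its density $\mu(\lambda)$ is least regular at the nonzero integers $k$, where a critical streamline shrinks to a center. If $|\lambda-k|\sim\delta^2$, the relevant distance from the center is $\delta$. The resolvent preserves vanishing at the center of any order $a<3=\sqrt{1+8}$, down to that distance. This gives one factor $\delta^a$ for the datum and one for the test function, while each derivative in $\lambda$ costs $\delta^{-2}$. We obtain
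\[
 \int_{|\lambda-k|\sim\delta^2}|\partial_\lambda^j\mu|\,d\lambda\lesssim\delta^{2+2a-2j},\qquad j=3,4,
\]
for suitable $a$, using exactly $j$ derivatives of each function. After interpolation to $j=s$, the sum over dyadic $\delta$ converges when $a>s-1$. This is the source of the restriction $s<4$. The case $s\le3$ then follows by interpolation with the conserved energy.

\subsection{Organization and notation}
Section \ref{sec:coord} treats the coordinates and the free resolvent, Section \ref{sec:lap} the weighted resolvent bound, and Section \ref{sec:der} the spectral derivatives. Both theorems are proved in Section \ref{sec:proof}.

We write $\langle u,w\rangle=\int_{\T^2}u\bar w\,dxdy$, also for Sobolev duality, and $\|\cdot\|_2$ for the $L^2$ norm. Implied constants may depend on fixed exponents and cutoffs, but never on $t$ or on the parameters $z,k,\delta$ introduced below. A formula written on one cell, or near one center, is understood to be summed over both.

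\section{Bounds on coordinates and the free resolvent}\label{sec:coord}

\subsection{Coordinates and known estimates}
On $\{\Psi>0\}$, let $2\pi\sigma$ be the period of the flow of $L_0$, and let $\sigma\theta$ be the flow time from the positive $x$-axis. We transfer $\sigma$ and $\theta$ to the other cell by the isometry $(x,y)\mapsto(\pi-y,\pi-x)$, which commutes with the flow. Set
\[
 b=1/\sigma,\qquad q=\sqrt{8(1-b)},\qquad v=\log q .
\]
Then $L_0=b\partial_\theta$, and $q$ vanishes exactly at the centers. We write $u=\sum_nu_ne^{in\theta}$ and $\Pi_nu=u_ne^{in\theta}$. The operator $\ell=-iL_0$ is self-adjoint on $L^2$. For $z\notin\R$ define
\[
 T(z)=\ell(\ell-z)^{-1},\qquad A(z)=-\Delta-T(z).
\]
Thus $A(z)^*=A(\bar z)$, and $T(z)$ multiplies the $n$th mode by $T_n=nb/(nb-z)$.

In the next statement our $z$ corresponds to $iz$ in \cite{DJ}, and bounds written $O(q^m)$ hold also for all derivatives in $v$ and $\theta$.

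\begin{proposition}[Dahne--Jia]\label{prop:DJ}
\begin{enumerate}
\item[(i)] $\sigma$ is a smooth function of $|\Psi|\in(0,2]$ with negative derivative, equal to $1$ at the centers. Near the separatrix, $2\pi\sigma=S_1(\Psi^2)\log|\Psi|+S_2(\Psi^2)$, with $S_1,S_2$ analytic and $S_1(0)=-4$. Moreover $dxdy=\varpi(\sigma)\,d\sigma d\theta$ with $|\varpi'|\lesssim\varpi$.
\item[(ii)] There is $q_0\in(0,1/4)$ such that, on the disk $q\le q_0$ around the origin,
\begin{gather*}
 (x,y)=q(\cos\theta,-\sin\theta)+O(q^3),\qquad dxdy=\xi(q)q^2\,dvd\theta,\\
 \nabla u\cdot\nabla\bar w\,dxdy=\mathsf G\nabla_{v,\theta}u\cdot\nabla_{v,\theta}\bar w\,dvd\theta,
\end{gather*}
where $\xi=1+O(q^2)$ and $\mathsf G=I+O(q^2)$.
\item[(iii)] For $n\ne0$, let $H^1_n$ be $H^1(\R)$ with the norm $\|u\|_{H^1_n}^2=\int(|u'|^2+n^2|u|^2)\,dv$, and let $H^{-1}_n$ be its dual. For $\zeta\notin\R$ let $P=8e^{2v}/(e^{2v}-\zeta)$. Then $-\partial_v^2+n^2+P:H^1_n\to H_n^{-1}$ has a bounded inverse, and
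\begin{equation}\label{eq:form}
 \Big|\int hPu\bar w\,dv\Big|\lesssim\|h\|_{W^{1,\infty}}\|u\|_{H^1_n}\|w\|_{H^1_n}.
\end{equation}
Both bounds are uniform in $n$ and $\zeta$.
\item[(iv)] If $\lambda=\operatorname{Re}z>0$ and $0<|\operatorname{Im}z|\le\min(1,\lambda)$, then $A(z)$ is an isomorphism between the mean-zero subspaces of $H^1$ and $H^{-1}$. Its inverse $R(z)$ has norm at most $C(1+\lambda^{-2})$.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are in \cite[Section 2.1, Lemmas 2.1 and 2.2]{DJ}. Part (iii) is \cite[Proposition 2.5]{DJ} after a translation in $v$. Part (iv) combines \cite[Corollary 2.9 and Lemma 3.10]{DJ} with the bound $C|z|^{-2}$ from Step 1 of the proof of \cite[Corollary 3.12]{DJ}.

Write $P_n$ for the potential in (iii) with $\zeta=8(1-z/n)$. Since $b=1-q^2/8$,
\begin{equation}\label{eq:TP}
 -q^2T_n=bP_n,\qquad z\partial_zT_n=-b\partial_bT_n=T_n(T_n-1).
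\end{equation}

We also need two facts about the weight $\sigma$. It lies in $L^p$ for all $p<\infty$. Hence, if $\Omega=\T^2$ or $\Omega=\{q>q_1\}$ with $0<q_1\le q_0$, H\"older's inequality and the embedding $W^{1,4/3}\subset L^4$ give
\begin{equation}\label{eq:sob}
 \|\sigma^N(u-u_\Omega)\|_{L^2(\Omega)}\lesssim\|\sigma^{-N}\nabla u\|_{L^2(\Omega)},\qquad N\ge0,
\end{equation}
where $u_\Omega$ is the average over $\Omega$. Next, $\sigma$ is comparable to $\sum_\pm\log(e/|\cos\frac{x\pm y}2|)$. Each nonnegative power of either summand is an $A_1$ weight, so $\sigma^N$ is an $A_2$ weight for every real $N$. By \cite{CF}, $\nabla\Delta^{-1}\dv$ is bounded on the corresponding weighted $L^2$ spaces. By duality, every distribution $u$ satisfies
\begin{equation}\label{eq:CZ}
 \|\sigma^N\nabla u\|_2\lesssim\sup\big\{|\langle\Delta u,w\rangle|:\ w\in C^\infty,\ \|\sigma^{-N}\nabla w\|_2\le1\big\},\qquad N\in\R .
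\end{equation}

\subsection{The radial vector field near the separatrix}
Let $V=b\partial_b=-\sigma\partial_\sigma$, at fixed $\theta$. In the rest of this section, $\Omega=\{q>q_1\}$ with a fixed $q_1\in(0,q_0]$.

\begin{lemma}\label{lem:V}
For each $j\ge1$, the functions $V^jx$ and $V^jy$ belong to $L^\infty(\Omega)\cap H^1(\Omega)$, and their gradients are bounded on $\Omega$ by a multiple of a power of $\sigma$.
\end{lemma}

\begin{proof}
Only the region $|\Psi|\le1$ needs attention. Let $U=(\sin y,-\sin x)$, and let $X(\tau,p)$ be the trajectory of $U$ that starts at one of the four points $(\pm\arccos\frac p2,\pm\arccos\frac p2)$. Then $\Psi(X)=p$, and so $|\det DX|=1$. By the symmetries of the square, these points divide the streamline into arcs of equal travel time, and their angles $\theta$ are independent of $p$ within each cell. It therefore suffices to consider $|\tau|\le\pi\sigma/4$. There, by Proposition \ref{prop:DJ}(i),
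\[
 |p|e^{2|\tau|}\lesssim1,\qquad V=-\tau\partial_\tau+h(p)\,p\partial_p,\qquad
 h=-\frac{\sigma}{p\partial_p\sigma},\qquad |(p\partial_p)^lh|\lesssim\sigma .
\]

Since $\|DU\|\le1$, Gronwall's inequality and induction on $l$ give $|\partial_p^lX|\lesssim e^{l|\tau|}$. On the separatrix $|U(X(\tau,0))|=\sqrt2\operatorname{sech}\tau$, and therefore $|U(X)|\lesssim e^{-|\tau|}+|p|e^{|\tau|}\lesssim e^{-|\tau|}$. Using $\partial_\tau X=U(X)$, we obtain
\begin{equation}\label{eq:flow}
 |\partial_\tau^mX|\lesssim e^{-|\tau|}\quad(m\ge1),\qquad
 |\partial_\tau^m\partial_p^lX|\lesssim e^{l|\tau|}\quad(m\ge0,\ l\ge1).
\end{equation}
Now $V^j=\sum_{1\le m+l\le j}c_{ml}(p)(\tau\partial_\tau)^mp^l\partial_p^l$, where the $c_{m0}$ are constants and $|c_{ml}|+|pc_{ml}'|\lesssim\sigma^j$. In $V^jX$, the terms with $l=0$ are bounded, and smooth across $p=0$. Those with $l\ge1$ are $O(\sigma^C|p|^{1/2})$. Hence $V^jX$ is bounded, and continuous across the separatrix away from the saddles. By \eqref{eq:flow},
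\[
 |\partial_\tau V^jX|\lesssim\sigma^Ce^{-|\tau|},\qquad|\partial_pV^jX|\lesssim\sigma^Ce^{|\tau|}.
\]
Finally $|\nabla\tau|=|\partial_pX|\lesssim e^{|\tau|}$ and $|\nabla p|=|\partial_\tau X|\lesssim e^{-|\tau|}$, so $|\nabla V^jX|\lesssim\sigma^C$. By continuity, the gradient has no singular part on the separatrix.
\end{proof}

We record three consequences. By the chain rule and \eqref{eq:sob}, for smooth $\phi$ and every $N$,
\begin{equation}\label{eq:Vphi}
 \|V^j\phi\|_{L^2(\Omega)}+\|\nabla V^{j-1}\phi\|_{L^2(\Omega)}
 +\sum_{l\le j-2}\|\sigma^N\nabla V^l\phi\|_{L^2(\Omega)}\lesssim\|\phi\|_{H^j(\Omega)}.
\end{equation}
The identity $V\nabla u=\nabla Vu-(DV)^t\nabla u$ shows that the algebra generated by the components of all $\nabla V^jx$ and $\nabla V^jy$ is invariant under $V$. Hence
\begin{equation}\label{eq:DV}
 |V^l(DV)|\lesssim\sigma^{C_l}\quad\text{on }\Omega,\qquad l\ge0 .
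\end{equation}
Lastly, integration by parts with $V$ produces no boundary term at the separatrix when all the integrands are in $L^1$. To see this, insert a cutoff $\varphi(\sigma/\Lambda)$, whose derivative along $V$ is bounded and supported in $\sigma\sim\Lambda$, and let $\Lambda\to\infty$.

\subsection{Bounds on the free resolvent}

\begin{lemma}\label{lem:free}
Let $z=(1+i\eps)\lambda$ with $\lambda>0$ and $0<|\eps|\le1/10$. Let $h$ be a $C^1$ function of $\sigma$ that vanishes outside $\Omega$, with $|h|+|h'|\lesssim\sigma^C$. Fix $N\ge0$ and write $[u]=\|\sigma^{-N}\nabla u\|_{L^2(\Omega)}$. For $u,w\in H^1$,
\begin{align}
 |\langle hT(z)u,w\rangle|&\lesssim[u][w],\label{eq:Tout}\\
 |\langle h(T(z)-T(\bar z))u,w\rangle|&\lesssim(\lambda^N+|\eps|)[u][w]\qquad\text{if }\lambda\le1/2.\label{eq:Tjump}
\end{align}
Moreover, for $\phi\in L^2$, $k\ge1$ and fixed $\eps$,
\begin{equation}\label{eq:Kato}
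 \int_{k-1}^{k+1}\|T(z)\phi\|_{H^{-1}}^2\,d\lambda\lesssim k^2\|\phi\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\tilde u_n=\varpi^{1/2}u_n$ as a function of $\sigma$ on the half-line corresponding to $\Omega$. By \eqref{eq:sob} and the boundedness of $V$, for every $N'$,
\[
 \sum_{n\ne0}\big(\|\sigma^{N'}\tilde u_n\|_{L^2}^2+\|\sigma^{-N}\tilde u_n\|_{H^1}^2\big)\lesssim[u]^2.
\]
Since $\|\sigma^{N'}\tilde u_n\|_\infty^2\lesssim\|\sigma^{2N'+N}\tilde u_n\|_{L^2}\|\sigma^{-N}\tilde u_n\|_{H^1}$, it follows that
\begin{equation}\label{eq:trace}
 \sum_{n\ne0}\|\sigma^{N'}\tilde u_n\|_\infty^2\lesssim[u]^2 .
\end{equation}
By the product rule, $G_n=h\tilde u_n\overline{\tilde w_n}$, extended by zero, satisfies $\sum_{n\ne0}\|\sigma^{N'}G_n\|_{H^1(\R)}\lesssim[u][w]$ for every $N'$. We have
\[
 \langle hT(z)u,w\rangle=2\pi\sum_{n\ne0}\int\Big(1-\frac{\sigma}{\sigma-n/z}\Big)G_n\,d\sigma .
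\]
The Fourier transform of a Cauchy kernel is bounded uniformly in the position of the pole, which gives \eqref{eq:Tout}. The difference of the Cauchy kernels for $z$ and $\bar z$ has $L^1$ norm $2\pi$, and is $O(|\eps|)$ on $\sigma\le|n/2z|$. On the complement of this set, $\sigma\gtrsim1/\lambda$. This gives \eqref{eq:Tjump}.

For $u\in H^1$, the spectral measure of $\ell$ associated with $(1-\Pi_0)u$ has density
\[
 \sum_{n/\lambda>1}\frac{2\pi}{|n|}\big(\sigma^2\varpi|u_n|^2\big)\big|_{\sigma=n/\lambda}\lesssim\|u\|_{H^1}^2 .
\]
Here we used \eqref{eq:trace} on $\Omega$, and the one-dimensional Sobolev inequality in $v$ near the centers. By Kato's criterion \cite[Theorem 5.1]{Kato}, this bound is equivalent to
\[
 \sup_{\tau\ne0}\int_\R\|(\ell-\lambda-i\tau)^{-1}(1-\Pi_0)\phi\|_{H^{-1}}^2\,d\lambda\lesssim\|\phi\|_2^2 .
\]
Thus $(\ell-z)^{-1}(1-\Pi_0)\phi$ belongs to the $H^{-1}$-valued Hardy space of each half-plane. Arc length on a ray is a Carleson measure with an absolute constant, so the same $L^2$ bound holds on the ray $z=(1+i\eps)\lambda$. Since $T(z)=(1+z(\ell-z)^{-1})(1-\Pi_0)$, \eqref{eq:Kato} follows.
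\end{proof}

\section{Weighted limiting absorption principle}\label{sec:lap}

\subsection{Parameters and norms}

\begin{definition}
Let $k\ge1$ be an integer, $\delta\in\{1,\frac12,\frac14,\dots\}$, and $z=(1+i\eps)\lambda$ with $0<|\eps|\le1/(10k)$. The triple $(z,k,\delta)$ is admissible if $\delta^2/4\le|1-z/k|\le4\delta^2$, and either $|\lambda-k|\le2/3$, or $k=1$ and $0<\lambda\le1$.
\end{definition}

From now on triples are admissible. We call $\cI=\{0,\pm1,\pm2\}\setminus\{k\}$ the set of \emph{low modes}, and put $\Pi_*=1-\sum_{n\in\cI}\Pi_n$. We have $|k-z|\le1$, so $k\delta^2\le4$. For $n\ne0,k$ we have $|1-z/n|\ge|n-k|/(3|n|)\ge1/(6k)$. Thus $|1-z/n|\ge\delta^2/24$ for all $n\ne0$, and $|1-z/n|\ge1/6$ for $n\in\cI\setminus\{0\}$. It follows that
\begin{equation}\label{eq:nonres}
 |T_n|\lesssim\delta^{-2}\quad(q\le\delta q_0,\ n\in\Z),\qquad |T_n|\lesssim1\quad(q\le q_0,\ n\in\cI).
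\end{equation}

Fix $\eta\in C_c^\infty([0,q_0/2))$ with $0\le\eta\le1$ and $\eta=1$ on $[0,q_0/4]$, and let $\chi(q)=\eta(q/2)$. Define
\[
 \rho=\delta+\min(q,1),\qquad \nu=\eta(q)\sum_{n\in\cI}|n|\Pi_n,\qquad
 \cD u=\big((\partial_v-\nu)u,\ \partial_\theta\Pi_*u\big).
\]
Near a center, the reduced gradient $\cD$ annihilates $q^{|n|}e^{in\theta}$ for $n\in\cI$. Let $\|\cdot\|_\cy$ be the norm of $L^2(\{q<q_0\},dvd\theta)$.

Fix $a\in[5/2,3)$, and let $\hat\alpha$ denote the point of $[-a,a]$ nearest to $\alpha$. For $\alpha,N\in\R$ set
\[
 \|u\|_{\alpha,N}=\delta^{\hat\alpha-\alpha}\Big(\|\rho^{-\hat\alpha}\cD u\|_\cy+\|\sigma^N\nabla u\|_{L^2(q>q_0/2)}\Big).
\]
We use these seminorms on $\cX=\{u\in H^1:\sigma^N\nabla u\in L^2\text{ for all }N\}$. Let $\cY$ be the space of mean-zero $H\in H^{-1}$ for which all the norms
\[
 \|H\|^*_{\alpha,N}=\sup\{|\langle H,w\rangle|:\ w\in\cX,\ \|w\|_{-\alpha,-N}\le1\}
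\]
are finite. Since $\alpha\mapsto\hat\alpha$ is nondecreasing and $1$-Lipschitz, and $\delta\le\rho\le2$,
\begin{equation}\label{eq:embed}
 \|u\|_{\beta,N}\lesssim\delta^{-(\beta-\alpha)_+}\|u\|_{\alpha,N}.
\end{equation}

The full gradient is controlled by a Hardy inequality: for $\gamma<1$,
\begin{equation}\label{eq:hardy}
 \|\rho^{-\gamma}\nabla_{v,\theta}u\|_\cy\lesssim\|\rho^{-\gamma}\cD u\|_\cy+\|\nabla u\|_{L^2(q_0/2<q<q_0)}.
\end{equation}
Indeed, let $n\in\cI\setminus\{0\}$ and $Y=u_n'-\eta|n|u_n$. If $v<v_0$ and $q_0/2<e^{v_0}<q_0$, then
\[
 |u_n(v)|\lesssim e^{v-v_0}|u_n(v_0)|+\int_v^{v_0}e^{v-v'}|Y(v')|\,dv' .
\]
Now use $(\rho(v')/\rho(v))^\gamma\le e^{\gamma_+(v'-v)}$ and Young's inequality, and average in $v_0$.

In particular, for fixed $\delta$, the seminorm $\|u\|_{\alpha,N}$ is equivalent to $\|\sigma^N\nabla u\|_2$. By \eqref{eq:sob}, mean-zero $L^2$ functions lie in $\cY$, and by \eqref{eq:CZ}, $\Delta^{-1}\cY\subset\cX$. As $T(z)$ is bounded on $L^2$, we also have $R(z)\cY\subset\cX$.

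\subsection{The comparison operator}
The following lemma is a variant of \cite[Lemma 6.5]{DJ} in which the weight need not be centered at the critical layer.

\begin{lemma}\label{lem:model}
Let $n\notin\cI$, $|\alpha|\le a$ and $\cN=-\partial_v^2+n^2+P_n$. Then $\rho^{-\alpha}\cN^{-1}\rho^\alpha:H_n^{-1}\to H^1_n$ is bounded, uniformly in $n$ and in the admissible triple.
\end{lemma}

\begin{proof}
Let $v_n=\frac12\log|8(1-z/n)|$. Choose a cutoff $0\le\varphi\le1$, with bounded derivative, equal to one on $|v-v_n|\le\Lambda$ and supported in $|v-v_n|\le\Lambda+1$. Put $S=\varphi(P_n-9)$ and $\cN_1=\cN-S$. Then
\[
 \operatorname{Re}\langle\rho^{-\alpha}\cN_1\rho^\alpha u,u\rangle
 =\int|u'|^2+\Big(n^2+\operatorname{Re}(P_n-S)-\alpha^2\frac{(\partial_v\rho)^2}{\rho^2}\Big)|u|^2\,dv,
\]
and $0\le\partial_v\rho\le\rho$. As $\Lambda\to\infty$, $\operatorname{Re}(P_n-S)$ is at least $8-o(1)$ for $v\ge v_n-\Lambda$, and at least $-o(1)$ for $v<v_n-\Lambda$. In the second region, either $|n|\ge3$, or $n=k$ and $\partial_v\rho/\rho\le q/\delta=o(1)$. Since $a^2<9$, the form is uniformly coercive for a fixed large $\Lambda$. This proves the lemma for $\cN_1$. Finally,
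\[
 \cN^{-1}=\cN_1^{-1}-\cN_1^{-1}S\cN_1^{-1}+\cN_1^{-1}S\cN^{-1}S\cN_1^{-1}.
\]
On the support of $S$ the weight $\rho$ is comparable to a constant, so Proposition \ref{prop:DJ}(iii) completes the proof.
\end{proof}

\subsection{The full resolvent}

\begin{proposition}\label{prop:lap}
For $\alpha,N\in\R$ and $H\in\cY$, we have $\|R(z)H\|_{\alpha,N}\lesssim(1+\lambda^{-2})\|H\|^*_{\alpha,N}$.
\end{proposition}

\begin{proof}
Both norms carry the factor $\delta^{\hat\alpha-\alpha}$, so we may assume $|\alpha|\le a$. We first show that, for a small fixed $q_1\le q_0/8$, $\Omega=\{q>q_1/2\}$ and all $u\in\cX$,
\begin{equation}\label{eq:apriori}
 \|u\|_{\alpha,N}\lesssim\|A(z)u\|^*_{\alpha,N}+\|\sigma^{-|N|}\nabla u\|_{L^2(\Omega)}.
\end{equation}

\emph{Step 1: The centers.}
Let $\chi_1(q)$ equal one for $q\le q_1$ and vanish for $q\ge2q_1$. Let $\tilde u=\chi_1(u-c)$, where $c$ is the average of $u$ over the annulus $q_1<q<2q_1$. On the support of $\tilde u$ we have $\eta=1$, and integration by parts gives
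\[
 \iint\nabla_{v,\theta}\tilde u\cdot\nabla_{v,\theta}\bar w\,dvd\theta=\iint\cD\tilde u\cdot\overline{\cD w}\,dvd\theta .
\]
Let $\mathfrak a(\tilde u,w)$ be this integral plus $2\pi\sum_{n\notin\cI}\int P_n\tilde u_n\bar w_n\,dv$. There is a function $w$, whose low modes vanish for $q\ge2q_1$, such that
\[
 \|\rho^\alpha\cD w\|_\cy\le1,\qquad \|\rho^{-\alpha}\cD\tilde u\|_\cy\le C|\mathfrak a(\tilde u,w)|,
\]
with $C$ independent of $q_1$. For $n\notin\cI$, the coefficient $w_n$ is provided by Lemma \ref{lem:model} and duality. For $n\in\cI$, solve $(\partial_v-|n|)w_n=\rho^{-2\alpha}(\partial_v-|n|)\tilde u_n$ inward from $q=2q_1$. Then normalize the sum.

By \eqref{eq:TP}, \eqref{eq:nonres} and \eqref{eq:form},
\[
 |\langle A\tilde u,w\rangle-\mathfrak a(\tilde u,w)|
 \le C\int q^2\|\nabla_{v,\theta}\tilde u\|_{L^2_\theta}\|\nabla_{v,\theta}w\|_{L^2_\theta}\,dv+Cq_1^2\|\rho^{-\alpha}\cD\tilde u\|_\cy .
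\]
Let $\kappa=(3-a)/2$, so that $q^2\le(2q_1)^\kappa\rho^{2-\kappa}$ in the integral. If $\alpha\ge0$, apply \eqref{eq:hardy} to $\tilde u$ with $\gamma=\alpha-2+\kappa<1$ and to $w$ with $\gamma=-\alpha$. If $\alpha<0$, exchange the roles of the two functions. In both cases the right side is at most $Cq_1^\kappa\|\rho^{-\alpha}\cD\tilde u\|_\cy$. We fix $q_1$ so small that this can be absorbed.

Since $T$ commutes with $\chi_1$ and annihilates constants,
\begin{equation}\label{eq:loc}
 \langle A\tilde u,w\rangle=\langle Au,\chi_1w\rangle+\int\nabla\chi_1\cdot\big((u-c)\nabla\bar w-\bar w\nabla u\big)\,dxdy .
\end{equation}
Hence $\|\rho^{-\alpha}\cD\tilde u\|_\cy$ is bounded by the right side of \eqref{eq:apriori}.

\emph{Step 2: The exterior.}
Let $\chi_2(q)$ vanish for $q\le q_1/2$ and equal one for $q\ge q_1$, and now put $\tilde u=\chi_2(u-u_\Omega)$. Take a smooth $w$ with $w_\Omega=0$ and $\|\sigma^{-N}\nabla w\|_2\le1$. We have $\langle-\Delta\tilde u,w\rangle=\langle A\tilde u,w\rangle+\langle\chi_2Tu,w\rangle$. By the analogue of \eqref{eq:loc}, together with \eqref{eq:sob} and \eqref{eq:Tout}, this is bounded by the right side of \eqref{eq:apriori}. By \eqref{eq:CZ}, so is $\|\sigma^N\nabla\tilde u\|_2$. This proves \eqref{eq:apriori}.

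\emph{Step 3: Removing the last term.}
Let $\Phi$ be a bounded vector field supported in $\Omega$, with $\|\sigma^{|N|}\Phi\|_2\le1$, and let $w=R(\bar z)\dv\Phi$. Both $\|\dv\Phi\|_{H^{-1}}$ and $\|\dv\Phi\|^*_{-\alpha,-N}$ are bounded. Proposition \ref{prop:DJ}(iv) and \eqref{eq:apriori}, applied to $\bar z,-\alpha,-N$, give $\|w\|_{-\alpha,-N}\lesssim1+\lambda^{-2}$. Thus
\[
 |\langle\nabla u,\Phi\rangle|=|\langle A(z)u,w\rangle|\lesssim(1+\lambda^{-2})\|A(z)u\|^*_{\alpha,N}.
\]
The supremum over $\Phi$ is the last term of \eqref{eq:apriori}.
\end{proof}

\section{Spectral representation and spectral derivatives}\label{sec:der}

\subsection{The spectral density}
Let $\cH=QL^2$ and $B=1+\Delta^{-1}$. Since $\frac12\le B\le1$ on $\cH$, the energy product $(f,f')=\langle Bf,f'\rangle$ gives an equivalent norm there. The operator $Q\ell Q$ differs from $\ell$ by a bounded symmetric operator of finite rank. Therefore $M=Q\ell B$ is self-adjoint on $\cH$ for the energy product, and
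\[
 Q\omega(t)=e^{-itM}Q\omega_0 .
\]

For $f,f'\in\cH\cap H^1$, put
\begin{equation}\label{eq:F}
 \phi=Bf,\quad \phi'=Bf',\qquad H=-\Delta\phi,\quad H'=-\Delta\phi',\qquad F(z)=\langle R(z)H,H'\rangle .
\end{equation}
Primes on $f,\phi,H$ denote a second function, not a derivative. We claim that
\begin{equation}\label{eq:resolvent}
 z\big((M-z)^{-1}f,f'\big)=F(z)-\langle f,H'\rangle .
\end{equation}
Let $u=(M-z)^{-1}f$ and $\psi=\Delta^{-1}\big(u+z^{-1}(1-Q)\ell Bu\big)$. Then $(\ell-z)\Delta\psi+\ell\psi=f$, that is, $z(\Delta+T)\psi=(T-1)f$. Hence $A(z)(f-z\psi)=H$. Since $(u,f')=-\langle\psi,H'\rangle$, the claim follows.

By Proposition \ref{prop:DJ}(iv), $F$ is bounded near compact subsets of $(0,\infty)$, and so has boundary values almost everywhere. By Stone's formula, the spectral measure of $M$ for the pair $f,f'$ is absolutely continuous on $(0,\infty)$, with density
\begin{equation}\label{eq:mu}
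 \mu_{f,f'}(\lambda)=\frac{F(\lambda+i0)-F(\lambda-i0)}{2\pi i\lambda}.
\end{equation}
Complex conjugation anticommutes with $M$, so the density on the negative axis is given by $\mu_{f,f'}(-\lambda)=\overline{\mu_{\bar f,\bar f'}(\lambda)}$. The spectral theorem gives
\begin{equation}\label{eq:CS}
 |\mu_{f,f'}|^2\le\mu_{f,f}\,\mu_{f',f'},\qquad \int\mu_{f,f}\,d\lambda\le\|f\|_2^2 .
\end{equation}
Below we also use the last three formulas of \eqref{eq:F} for arbitrary smooth $\phi,\phi'$, and we write $F_l=(z\partial_z)^lF$. At fixed $\eps$, $z\partial_z=\lambda\partial_\lambda$.

\subsection{The adapted derivative and its commutators}
Define $W=V$ on $q\ge q_0/2$, and
\[
 W=c\,(\partial_v-\nu),\qquad c=-4bq^{-2}\big(1-\eta(q/\delta)\big)\qquad\text{on }q<q_0 .
\]
The two definitions agree on the overlap, since $V=-4bq^{-2}\partial_v$. The operator $W$ does not depend on $z$, vanishes near the centers, and satisfies $|\partial_v^mc|\lesssim\rho^{-2}$. By \eqref{eq:Vphi}, $W^l\phi\in\cX$ for every smooth $\phi$ and every $l$.

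\begin{lemma}\label{lem:comm}
There are $N_0\ge0$ and operators $\cL^{(l)},T^{(l)}(z):\cX\to\cY$, $0\le l\le4$, with $\cL^{(0)}=-\Delta$ and $T^{(0)}=T$, with the following properties. The $\cL^{(l)}$ are independent of $z$ and the $T^{(l)}$ are holomorphic in $z$. For $G=\cL$ and $G=T$, and whenever $u,w,Wu,Ww\in\cX$,
\begin{equation}\label{eq:rec}
 \langle G^{(l+1)}u,w\rangle=z\partial_z\langle G^{(l)}u,w\rangle-\langle G^{(l)}Wu,w\rangle-\langle G^{(l)}u,Ww\rangle .
\end{equation}
For all $\alpha,N\in\R$,
\begin{equation}\label{eq:comm}
 \|G^{(l)}u\|^*_{\alpha-2l,N-N_0}\lesssim\|u\|_{\alpha,N}.
\end{equation}
If $k=\delta=1$ and $\lambda\le1/2$, then for every $N\ge0$,
\begin{equation}\label{eq:commjump}
 \|(T^{(l)}(z)-T^{(l)}(\bar z))u\|^*_{0,N}\lesssim(\lambda^N+|\eps|)\|u\|_{0,-N}.
\end{equation}
\end{lemma}

\begin{proof}
We insert $1=(1-\chi)+\chi$ in the integrals defining the forms of $-\Delta$ and $T$, and apply the recursion \eqref{eq:rec} to each part. To prove \eqref{eq:comm}, we must bound the $l$th forms by $\|u\|_{\alpha,N}\|w\|_{\beta,N_0-N}$, where $\beta=2l-\alpha$. Note that $\hat\alpha+\hat\beta\le2l$, and therefore
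\begin{equation}\label{eq:weights}
 \rho^{-2l}\le\delta^{\hat\alpha-\alpha}\rho^{-\hat\alpha}\,\delta^{\hat\beta-\beta}\rho^{-\hat\beta},\qquad
 1\le\delta^{\hat\alpha-\alpha}\delta^{\hat\beta-\beta}.
\end{equation}

\emph{Step 1: The exterior.}
On the support of $1-\chi$ we have $W=V$. Integration by parts shows that the successive forms are $\int\mathsf M_l\nabla u\cdot\nabla\bar w$, where
\[
 \mathsf M_0=(1-\chi)I,\qquad \mathsf M_{l+1}=(V+\dv V)\mathsf M_l-(DV)\mathsf M_l-\mathsf M_l(DV)^t,
\]
and $\langle h_lTu,w\rangle$, where $h_l=(V+\dv V)^l(1-\chi)$ is a function of $\sigma$. For the latter we used $(z\partial_z+V)T_n=0$. By \eqref{eq:DV}, $\mathsf M_l$, $h_l$ and $\partial_\sigma h_l$ are bounded by powers of $\sigma$. The required bounds follow from \eqref{eq:weights} and Lemma \ref{lem:free}.

\emph{Step 2: A class of forms preserved by the recursion.}
Let $Z$ and $Z'$ range over the operators
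\begin{equation}\label{eq:list}
 \partial_v\Pi_*,\qquad \partial_\theta\Pi_*,\qquad(\partial_v-\nu)\Pi_n\ \ (n\in\cI),\qquad q^2\Pi_n\ \ (n\in\cI\setminus\{0\}).
\end{equation}
Each satisfies $\delta^{\hat\alpha-\alpha}\|\rho^{-\hat\alpha}Zu\|_\cy\lesssim\|u\|_{\alpha,N}$. For the last one, use \eqref{eq:hardy} with $\gamma=\hat\alpha-2$. Say that a form has \emph{type $l$} if it is a finite sum of terms
\[
 \iint h\,Zu\,\overline{Z'w}\,dvd\theta,
\]
where $h(v,\theta,z)$ is supported in $\operatorname{supp}\chi$, and $h$ and all its derivatives by $\partial_v$ and $z\partial_z$ are $O(\rho^{-2l})$. By \eqref{eq:weights}, a form of type $l$ obeys the required bound.

Direct computation gives $ZW=(c\partial_v+c_Z)Z$, where, in the order of \eqref{eq:list},
\[
 c_Z=\partial_vc,\qquad 0,\qquad \partial_vc-\eta|n|c,\qquad-(\eta|n|+2)c .
\]
So the recursion replaces $h$ by $z\partial_zh+\partial_v(ch)-(c_Z+c_{Z'})h$. It takes type $l$ to type $l+1$.

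\emph{Step 3: The Laplacian and the low modes of $T$.}
We show that $\int\chi\nabla u\cdot\nabla\bar w$ and $\langle\chi T(1-\Pi_*)u,w\rangle$ have type $0$. First consider
\begin{equation}\label{eq:lowlow}
 \int h\,u_n\bar w_m\,dv,\qquad n,m\in\cI\setminus\{0\},
\end{equation}
where $h(v,z)$ is supported in $\operatorname{supp}\chi$ and is $O(q^2)$ with its derivatives. Put $d=|n|+|m|$ and $\tilde h=\chi\int_0^\infty e^{-d\tau}h(v-\tau)\,d\tau=O(q^2)$. Then $h-\partial_v\tilde h-\eta d\tilde h$ vanishes for $q\le q_0/4$. It is therefore $O(q^4)$, and gives a form of type $0$. The remaining part is
\[
 \int(\partial_v\tilde h+\eta d\tilde h)u_n\bar w_m\,dv
 =-\int\tilde h\Big[(\partial_v-\eta|n|)u_n\cdot\bar w_m+u_n\,\overline{(\partial_v-\eta|m|)w_m}\Big]dv,
\]
which also has type $0$. So \eqref{eq:lowlow} has type $0$. By \eqref{eq:TP} and \eqref{eq:nonres}, the low modes of $\chi T$ are of this form.

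In the Dirichlet form, substitute
\[
 \nabla_{v,\theta}u=\cD u+\sum_{n\in\cI\setminus\{0\}}(\eta|n|,\,in)\,\Pi_nu,
\]
and likewise for $w$. Each term containing $\mathsf G-I=O(q^2)$ is either visibly of type $0$ or of the form \eqref{eq:lowlow}. After an integration by parts, the terms containing $I$ add up to
\[
 \iint\chi\,\cD u\cdot\overline{\cD w}\,dvd\theta
 +2\pi\sum_{n\in\cI}\int\big[\chi(1-\eta^2)n^2-|n|\partial_v(\chi\eta)\big]u_n\bar w_n\,dv .
\]
The bracket vanishes for $q\le q_0/4$, so this has type $0$ as well.

\emph{Step 4: The other modes of $T$.}
On the modes $n\notin\cI$, $W$ acts as the vector field $c\partial_v$. Its divergence $c_1=(\xi q^2)^{-1}\partial_v(\xi q^2c)$ is $O(\rho^{-2})$, as are its derivatives. The $l$th form is given by the multipliers $(z\partial_z+c\partial_v+c_1)^l(\chi T_n)$. For $q\ge\delta q_0/2$ we have $c\partial_v=V$, and for smaller $q$ we use \eqref{eq:TP} and \eqref{eq:nonres}. We find that the multipliers equal
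\[
 \tilde h_lT_n+O\big(\delta^{-2-2l}\mathbf 1_{\{q\le\delta q_0\}}\big),\qquad \tilde h_l=(c\partial_v+c_1)^l\chi,\qquad |\tilde h_l|+|\partial_v\tilde h_l|\lesssim\rho^{-2l}.
\]
Recall that the measure is $\xi q^2dvd\theta$. The error term is then bounded by \eqref{eq:weights}. For the main term, apply \eqref{eq:form} to $\rho^{-\hat\alpha}u_n$ and $\rho^{-\hat\beta}w_n$, multiplied by a fixed cutoff that equals one on $\operatorname{supp}\chi$, with $h=\xi b\tilde h_l\rho^{\hat\alpha+\hat\beta}$. Then use \eqref{eq:weights} and sum in $n$. This completes the proof of \eqref{eq:comm}.

Finally, if $\lambda\le1/2$, no mode is resonant in $q\le q_0$. The forms of Steps 3 and 4 are then holomorphic across the real axis, with bounded derivatives $z\partial_z$. They contribute $O(|\eps|)$ to \eqref{eq:commjump}.
\end{proof}

Put $A^{(l)}=\cL^{(l)}-T^{(l)}$. For smooth $\phi$ and $0\le l\le4$, define
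\[
 H_l=\sum_{m=0}^l\binom lm\cL^{(m)}W^{l-m}\phi\in\cY,
\]
and define $H_l'$ from $\phi'$ in the same way. Then $H_0=H$, and by \eqref{eq:rec},
\begin{equation}\label{eq:Hrec}
 \langle H_{l+1},w\rangle=-\langle H_l,Ww\rangle\qquad\text{if }w,Ww\in\cX .
\end{equation}

\begin{lemma}\label{lem:chain}
For smooth $\phi,\phi'$ and $l\le4$, $F_l$ is a linear combination, with absolute coefficients, of the terms
\begin{equation}\label{eq:chain}
 \big\langle RA^{(l_1)}R\cdots A^{(l_p)}RH_m,\ H'_{m'}\big\rangle,\qquad l_1+\dots+l_p+m+m'=l,
\end{equation}
where $p\ge0$ and $l_1,\dots,l_p\ge1$.
\end{lemma}

\begin{proof}
Let $u^{(l)}=(z\partial_z+W)^lR(z)H$. We show by induction that $u^{(l)}$ is holomorphic in $z$ with values in $\cX$, and that
\begin{equation}\label{eq:ind}
 \sum_{m=0}^l\binom lmA^{(m)}u^{(l-m)}=H_l .
\end{equation}
This is clear for $l=0$. Assume it up to order $l$, and let $w$ be smooth. Test \eqref{eq:ind} against $w$, apply $z\partial_z$, and subtract \eqref{eq:ind} tested against $Ww$. For $m\ge1$ we may use \eqref{eq:rec}, since $Wu^{(l-m)}=u^{(l-m+1)}-z\partial_zu^{(l-m)}\in\cX$. For $m=0$, approximate $u^{(l)}$ in $H^1$ by smooth functions. Then \eqref{eq:rec} remains valid, with $AWu^{(l)}$ understood as a distribution. Together with \eqref{eq:Hrec}, this gives \eqref{eq:ind} at order $l+1$ in distributions. Since $u^{(l+1)}\in L^2$, the equation shows that $\Delta u^{(l+1)}\in\cY$, holomorphically in $z$. Hence $u^{(l+1)}\in\cX$, which closes the induction.

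By \eqref{eq:Hrec}, $F_l=\sum_{m'}\binom l{m'}\langle u^{(l-m')},H'_{m'}\rangle$. Solving \eqref{eq:ind} recursively gives the result. Additive constants play no role, because every $A^{(m)}$ and $H'_{m'}$ annihilates them.
\end{proof}

\subsection{Bounds near the thresholds}
Let $j\in\{3,4\}$. We take $a=a_j$, where $a_3=5/2$, and $a_4\in[5/2,3)$ will be chosen later. In both cases $2a+1\le2j$. We say that a smooth $\phi$ has \emph{size $K$} if one of the following holds:
\begin{enumerate}
\item[(a)] $\sum_{l+m\le j}\|\rho^{-a}\partial_v^l\partial_\theta^m\phi\|_\cy+\|\phi\|_{H^j(q>q_0/2)}\le K$;
\item[(b)] $\Delta\phi=0$ on $\{q<q_0\}$, and $\|\phi\|_{C^6}\le K$.
\end{enumerate}

\begin{proposition}\label{prop:thr}
Fix $k,\delta,\eps$, and let $I$ be the set of $\lambda\ge1/3$ for which $(z,k,\delta)$ is admissible. If $\phi,\phi'$ have sizes $K,K'$, then
\[
 \sup_{\lambda\in I}|F_l(z)|\lesssim\delta^{2a-6}KK'\quad(l<j),\qquad
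 \int_I|F_j(z)|\,d\lambda\lesssim k^{3/2}\delta^{2+2a-2j}KK' .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The sources.}
Write $H_j=-\Delta\phi^\sharp+H_j^\flat$, where $\phi^\sharp=W^j\phi$ in case (a) and $\phi^\sharp=0$ in case (b). We claim that
\begin{equation}\label{eq:data}
\begin{gathered}
 \|H_l\|^*_{a-2l,N}\lesssim K\qquad(l\le j-2,\ N\in\R),\\
 \|H_{j-1}\|^*_{a-2j+2,-N_0}+\|H^\flat_j\|^*_{a-2j,-N_0}\lesssim K,\\
 \|\rho^{2j-a}\phi^\sharp\|_\cy+\|\phi^\sharp\|_{L^2(q>q_0/2)}\lesssim K .
\end{gathered}
\end{equation}
In case (a), each application of $W$ in the disks costs one derivative and a factor $\rho^{-2}$. With \eqref{eq:Vphi}, this gives the last line. For $\alpha\le a$ we have $\delta^{\hat\alpha-\alpha}\le1$ and $\delta^{\hat\alpha-\alpha}\rho^{-\hat\alpha}\le\rho^{-\alpha}$. Hence $\|W^l\phi\|_{a-2l,N}\lesssim K$, for all $N$ if $l\le j-2$, and for $N=0$ if $l=j-1$. The first two lines now follow from \eqref{eq:comm}. In case (b), \eqref{eq:Hrec} gives $H_l=(V+\dv V)^lH$. This function has mean zero, is supported in $q\ge q_0$, and is $O(K)$ in $L^2$. So \eqref{eq:data} follows from \eqref{eq:sob}.

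\emph{Step 2: The terms that are bounded pointwise.}
Consider a term \eqref{eq:chain} with $l\le j$, in which $H_j$ and $H'_j$, if present, are replaced by $H_j^\flat$ and $H_j'^\flat$. Since $2(j-1)>j$, at least one of $m,m'$ is at most $j-2$. The corresponding source is bounded for every $N$, which compensates for all the losses in the second index. We therefore omit that index.

By Proposition \ref{prop:lap} and \eqref{eq:comm}, the function $u=RA^{(l_1)}\cdots RH_m$ satisfies $\|u\|_{a-2(l-m')}\lesssim K$. By \eqref{eq:embed},
\[
 |\langle u,H'_{m'}\rangle|\le\|u\|_{2m'-a}\|H'_{m'}\|^*_{a-2m'}\lesssim\delta^{-(2l-2a)_+}KK' .
\]
For $l<j$ we have $l\le3$, and this proves the first assertion. For $l=j$ it is consistent with the second, since $|I|\le8k\delta^2$.

\emph{Step 3: The terms of top order.}
It remains to estimate $\langle R(z)(-\Delta\phi^\sharp),H'\rangle$ and the analogous term with $\phi'^\sharp$. The second reduces to the first by taking adjoints. Let $w=R(\bar z)H'$, so that $\|w\|_{a,0}\lesssim K'$. Since $-\Delta=A+T$,
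\[
 \langle R(z)(-\Delta\phi^\sharp),H'\rangle=\langle\phi^\sharp,H'\rangle+\langle T(z)\phi^\sharp,w\rangle .
\]
We have $\|\rho^{-a}q^2H'\|_\cy+\|H'\|_{L^2(q>q_0)}\lesssim K'$. By \eqref{eq:data}, the first term is $O(\delta^{2a-2j}KK')$.

In the second term we may subtract from $w$ its average over $\{q>q_0/2\}$. We then split
\[
 w=\chi(1-\Pi_*)w+\chi\Pi_*w+(1-\chi)w .
\]
By \eqref{eq:nonres} and \eqref{eq:hardy}, the first part contributes at most
\[
 C\|\rho^a\phi^\sharp\|_\cy\sum_{n\in\cI\setminus\{0\}}\|\rho^{-a}q^2\Pi_nw\|_\cy\lesssim\delta^{2a-2j}KK' .
\]
Both $\rho^{-a}\chi\Pi_*w$ and $(1-\chi)w$ are $O(K')$ in $H^1(\T^2)$, and $T$ commutes with functions of $q$. So the other two parts contribute at most
\[
 CK'\big(\|T(z)\phi_{\rm in}\|_{H^{-1}}+\|T(z)\phi_{\rm out}\|_{H^{-1}}\big),\qquad
 \phi_{\rm in}=\mathbf 1_{\{q<q_0\}}\rho^a\phi^\sharp,\quad\phi_{\rm out}=\mathbf 1_{\{q>q_0/2\}}\phi^\sharp .
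\]
These two functions do not depend on $\lambda$. Since $2a+1\le2j$, \eqref{eq:data} gives
\[
 \|\phi_{\rm in}\|_2+\|\phi_{\rm out}\|_2\lesssim\|\rho^{a+1}\phi^\sharp\|_\cy+K\lesssim\delta^{2a+1-2j}K .
\]
By \eqref{eq:Kato} and Cauchy--Schwarz, the integral of their contribution over $I$ is at most $C(k\delta^2)^{1/2}\,k\,\delta^{2a+1-2j}KK'$, as required.
\end{proof}

\subsection{The spectral density near zero}

\begin{proposition}\label{prop:zero}
Let $f,f'\in\cH$ be smooth, $j\in\{3,4\}$ and $N\ge0$. Then $\mu_{f,f'}\in W^{j,\infty}_{\rm loc}(0,\frac12)$, $\mu_{f,f}\lesssim\lambda^N\|f\|_{H^1}^2$ on $(0,\frac12)$, and
\[
 \sum_{l\le j}\int_0^{1/2}\lambda^{-N}|\partial_\lambda^l\mu_{f,f'}|\,d\lambda\lesssim\|f\|_{H^j}\|f'\|_{H^j}.
\]
\end{proposition}

\begin{proof}
Take $k=\delta=1$ and $\eps>0$. We have $R(z)-R(\bar z)=R(z)(T(z)-T(\bar z))R(\bar z)$. By \eqref{eq:commjump}, for every $N$,
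\begin{equation}\label{eq:Rjump}
 \|R(z)-R(\bar z)\|_{H^{-1}\to H^1}\lesssim\lambda^{-4}(\lambda^N+\eps).
\end{equation}
Letting $\eps\to0$ gives the bound on $\mu_{f,f}$.

Since $\delta=1$, the seminorms are equivalent to $\|\sigma^N\nabla u\|_2$, and $W$ vanishes on a fixed neighborhood of the centers. Thus \eqref{eq:data} holds for $\phi=Bf$ with $\phi^\sharp=W^j\phi$ and $K=\|f\|_{H^j}$. The same is true for $\phi'$, with $K'=\|f'\|_{H^j}$.

Expand $F_l(z)-F_l(\bar z)$ by Lemma \ref{lem:chain}. In each term considered in Step 2 of the last proof, replace $z$ by $\bar z$ one factor at a time. Each resulting product contains at most six resolvents and one factor of the form \eqref{eq:commjump}. It is therefore $O(\lambda^{-12}(\lambda^N+\eps)KK')$ for every $N$.

The top-order terms occur only for $l=j$. Write $\phi^\sharp=Bf^\sharp+(1-Q)\phi^\sharp$, where $f^\sharp=B^{-1}Q\phi^\sharp\in\cH\cap H^1$ and $\|f^\sharp\|_2\lesssim K$. The part $(1-Q)\phi^\sharp$ is $O(K)$ in $H^1$ and is covered by \eqref{eq:Rjump}. By \eqref{eq:mu}, the contribution of $Bf^\sharp$ tends to $2\pi i\lambda\mu_{f^\sharp,f'}$ as $\eps\to0$, almost everywhere and locally boundedly. The same applies to $\phi'^\sharp$. Passing to the limit in distributions and using \eqref{eq:CS}, we obtain, for $l\le j$ and every $N$,
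\[
 |(\lambda\partial_\lambda)^l(\lambda\mu_{f,f'})|\lesssim\lambda^N\Big(KK'+K'\mu_{f^\sharp,f^\sharp}^{1/2}+K\mu_{f'^\sharp,f'^\sharp}^{1/2}\Big).
\]
The right side is locally bounded, and by \eqref{eq:CS} the bracket has integral $O(KK')$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Decay of correlations}
For $p\in\{0,1\}$ and smooth $f,f'\in\cH$, put
\[
 C_p(t;f,f')=\int_{\R\setminus\{0\}}e^{-it\lambda}\lambda^{-p}\mu_{f,f'}(\lambda)\,d\lambda .
\]

\begin{proposition}\label{prop:corr}
For $3<s<4$ and $t\ne0$, we have $|C_p(t;f,f')|\lesssim|t|^{-s}\|f\|_{H^s}\|f'\|_{H^s}$.
\end{proposition}

\begin{proof}
By conjugation it suffices to treat $\lambda>0$. Fix $a_4\in[5/2,3)$ so close to $3$ that
\begin{equation}\label{eq:gamma}
 \gamma:=(4-s)a_3+(s-3)a_4>s-1 .
\end{equation}
This is possible because $s-1=2(4-s)+3(s-3)$ and $a_3>2$.

\emph{Step 1: Small spectral parameters.}
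Let $\varrho_0\in C_c^\infty(-\frac12,\frac12)$ equal one on $[0,\frac25]$. By Proposition \ref{prop:zero}, the function $\mathbf 1_{\{\lambda>0\}}\varrho_0\lambda^{-p}\mu_{f,f'}$ belongs to $W^{j,1}(\R)$. Its Fourier transform is $O(|t|^{-j}\|f\|_{H^j}\|f'\|_{H^j})$ for $j=3,4$, and bilinear interpolation gives the same bound with $s$ in place of $j$.

\emph{Step 2: Decomposition of the data.}
If $\Theta$ is a polynomial, then $T(z)\Theta(\Psi)=0$, so $R(z)(-\Delta\Theta(\Psi))=\Theta(\Psi)$ up to a constant. Subtracting such a function from $\phi$ or $\phi'$ changes $F$ by a constant and does not affect \eqref{eq:mu}. At the two centers, $\Delta\Theta(\Psi)=\mp2\Theta'(\pm2)$. Since $H^s\subset C^2$, a quadratic $\Theta$ allows us to assume that $\Delta\phi=0$ at both centers, with $\|\phi\|_{H^s}\lesssim\|f\|_{H^s}$.

The second-order Taylor polynomials of $\phi$ at the centers are then harmonic. Multiply them by fixed cutoffs equal to one on the respective disks $q<q_0$, and call the sum $\phi^{\rm h}$. This function lies in a fixed finite-dimensional space and satisfies (b) with $K\lesssim\|\phi\|_{H^s}$.

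Let $d$ be the distance to the centers. By a smooth dyadic partition of unity, write
\[
 \phi^\circ:=\phi-\phi^{\rm h}=\sum_{r=1,\frac12,\frac14,\dots}\phi_r ,
\]
where $\phi_1$ is supported in $d>1/2$ and the other $\phi_r$ are supported in $r/2<d<2r$. Let $|\phi_r|_s$ be the $H^s$ norm of $\phi_r$ after dilation by $1/r$ about each center. Then
\begin{equation}\label{eq:hr}
 h_r:=r^{1-s}|\phi_r|_s\qquad\text{satisfies}\qquad\sum_rh_r^2\lesssim\|\phi\|_{H^s}^2 .
\end{equation}
Indeed, the sum is controlled by the squared Gagliardo $H^{s-3}$ seminorm of $\nabla^3\phi^\circ$ and by $\sum_{l\le3}\|d^{l-s}\nabla^l\phi^\circ\|_2^2$. The term $l=3$ is bounded by the fractional Hardy inequality, since $0<s-3<1$. The terms $l\le2$ follow from the radial Hardy inequality, since these derivatives of $\phi^\circ$ vanish at the centers.

By Proposition \ref{prop:DJ}(ii), any smooth function with the support of $\phi_r$ satisfies (a), with
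\begin{equation}\label{eq:size}
 K\lesssim(r+\delta)^{-a_j}|\phi_r|_j,\qquad j=3,4 .
\end{equation}
We count $\phi^{\rm h}$ as an additional piece with $r=1$, and decompose $\phi'$ in the same way.

\emph{Step 3: Decomposition of the spectral parameter.}
For $\Lambda\ge2$, $0<|\eps|\le1/(10\Lambda)$ and $z=(1+i\eps)\lambda$, let
\[
 G(\lambda)=\big(\varrho_0(\lambda/\Lambda)-\varrho_0(\lambda)\big)\lambda^{-1-p}F(z),\qquad\lambda>0 .
\]
This function is smooth and compactly supported in $[\frac25,\infty)$. By \eqref{eq:mu} and dominated convergence, first as $\eps\to0^\pm$ and then as $\Lambda\to\infty$, it suffices to bound its Fourier transform uniformly in $\eps$ and $\Lambda$. Note that $|G^{(j)}|\lesssim\lambda^{-1-j}\sum_{l\le j}|F_l|$.

Choose a partition of unity $\{\varphi_k\}_{k\ge1}$ on $[\frac25,\infty)$, with bounded derivatives, subordinate to the intervals $|\lambda-k|<2/3$. Choose $\varphi\in C_c^\infty(\frac14,4)$ with $\sum_\delta\varphi(\cdot/\delta^2)=1$ on $(0,1]$. Put $\varphi_{k,\delta}=\varphi_k\,\varphi(|1-z/k|/\delta^2)$, so that $|\partial_\lambda\varphi_{k,\delta}|\lesssim(k\delta^2)^{-1}$. Then
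\[
 \int e^{-it\lambda}G\,d\lambda=(it)^{-3}\sum_{k,\delta}\mathcal B_{k,\delta}(\phi,\phi'),\qquad
 \mathcal B_{k,\delta}(\phi,\phi')=\int e^{-it\lambda}\varphi_{k,\delta}\,G'''\,d\lambda .
\]
Each $\mathcal B_{k,\delta}$ is a continuous sesquilinear form on $H^1$, so we may insert the decompositions of Step 2.

\emph{Step 4: Interpolation and summation.}
We estimate $\mathcal B_{k,\delta}$ by Proposition \ref{prop:thr}, directly for $j=3$, and after one more integration by parts for $j=4$. This gives $|\mathcal B_{k,\delta}|\lesssim k^{-5/2}|t|^{3-j}\delta^{2+2a_j-2j}KK'$. By \eqref{eq:size},
\[
 |\mathcal B_{k,\delta}(\phi_r,\phi'_{r'})|\lesssim k^{-5/2}|t|^{3-j}\delta^{2-2j}
 \Big(1+\frac r\delta\Big)^{-a_j}\Big(1+\frac{r'}\delta\Big)^{-a_j}|\phi_r|_j\,|\phi'_{r'}|_j .
\]
This holds for all functions supported in slightly larger annuli. After inserting cutoffs and rescaling, it is a bound for a form on $H^j\times H^j$. By bilinear complex interpolation we may therefore replace $(j,a_j)$ by $(s,\gamma)$. Summing over $r$ and $r'$, we get
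\[
 |\mathcal B_{k,\delta}(\phi,\phi')|\lesssim k^{-5/2}|t|^{3-s}c_\delta c'_\delta,\qquad
 c_\delta=\sum_r\frac{(r/\delta)^{s-1}}{(1+r/\delta)^{\gamma}}\,h_r ,
\]
with $c'_\delta$ defined in the same way from $\phi'$. By \eqref{eq:gamma}, the kernel is summable over dyadic values of $r/\delta$. Young's inequality and \eqref{eq:hr} give $\sum_\delta c_\delta^2\lesssim\|f\|_{H^s}^2$. Summation over $\delta$ and $k$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\mathbb P$ be the projection onto $\ker M$ that is orthogonal for the energy product, and let
\[
 \mathcal U(t)=e^{-itM}(1-\mathbb P)Q .
\]
For smooth $f,f'\in\cH$ we have $\langle\mathcal U(t)f,Bf'\rangle=C_0(t;f,f')$. Moreover, $\mathcal U(t)$ is uniformly bounded on $L^2$. Proposition \ref{prop:corr} and interpolation give
\begin{equation}\label{eq:U}
 \|\mathcal U(t)\|_{H^s\to H^{-s}}\lesssim\langle t\rangle^{-s},\qquad0\le s<4 .
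\end{equation}
With $f=Q\omega_0$, we have $Q\omega(t)=\mathbb Pf+\mathcal U(t)\omega_0$.

It remains to treat the first harmonics. Let $e$ run over an orthonormal basis of them, and put $\tilde e=Q\ell e$, which is smooth. Then $\partial_t\langle\omega,e\rangle=-i(Q\omega,\tilde e)$. For smooth data, integration in time gives
\begin{equation}\label{eq:first}
 \langle\omega(t),e\rangle=\langle\omega_0,e\rangle-t\langle L\mathbb Pf,e\rangle+C_1(t;f,\tilde e)-C_1(0;f,\tilde e).
\end{equation}
By \eqref{eq:CS} and Proposition \ref{prop:zero},
\[
 |C_1(t;f,\tilde e)|\le\|f\|_2\Big(\int\lambda^{-2}\mu_{\tilde e,\tilde e}\,d\lambda\Big)^{1/2}\lesssim\|f\|_2 .
\]
Thus $C_1(t;\cdot,\tilde e)$ and \eqref{eq:first} extend to $L^2$ data. Interpolation with Proposition \ref{prop:corr} gives $|C_1(t;f,\tilde e)|\lesssim\langle t\rangle^{-s}\|f\|_{H^s}$ for $0\le s<4$. Define
\[
 \omega_\infty=\mathbb Pf+\sum_e\big(\langle\omega_0,e\rangle-C_1(0;f,\tilde e)\big)e .
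\]
For $h\in\ker M$, the function $Lh$ is a combination of first harmonics and is orthogonal to $\Psi\in\ker L_0$, so $Lh\in E$. Hence $L\omega_\infty=L\mathbb Pf\in E$, and \eqref{eq:main} follows from \eqref{eq:U} and \eqref{eq:first}.

Finally, assume \eqref{eq:orth}. If $h\in\ker M$, then $L_0Bh\in E$, so $Bh\in\ker L_0+\operatorname{span}\{g_1,g_2,g_3\}$. Therefore $(f,h)=\langle\omega_0,Bh\rangle=0$, and $\mathbb Pf=0$. Also $\langle\omega_\infty,\Psi\rangle=\langle\omega_0,\Psi\rangle=0$, because $\ell\Psi=0$. Thus $\omega_\infty\in E$. The estimates \eqref{eq:main12} are the cases $s=1$ and $s=2$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
\emph{Step 1: The rate and the regularity.}
Fix $\varphi\in C_c^\infty(1,\infty)$ and a positive multiple $n$ of $4$. Let $f_t=\varphi(\sigma)e^{in(\theta-tb)}$ on the cell $\{\Psi>0\}$ and $f_t=0$ elsewhere, with $\varphi$ normalized so that $\|f_t\|_2=1$. The function $f_t$ has zero streamline averages and is invariant under the rotation $(x,y)\mapsto(y,-x)$. The averages of the $g_j$, and of the elements of $E$, over the four rotations vanish. Hence $f_t\in\cH$, and $f_t$ satisfies \eqref{eq:orth}.

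Two integrations by parts, in $\theta$ for $|t|\le1$ and in $b$ for $|t|>1$, give
\[
 n\|f_t\|_{H^{-2}}+\|L_0f_t\|_{H^{-2}}\lesssim n^{-1}\langle t\rangle^{-2}.
\]
The operator $[\Delta,L_0]$ has order two, and $\Delta L_0\Delta^{-1}=L_0+[\Delta,L_0]\Delta^{-1}$. Therefore
\[
 \|(\partial_t+iM)f_t\|_2=\|QL_0\Delta^{-1}f_t\|_2\lesssim n^{-1}\langle t\rangle^{-2}.
\]
By Duhamel's formula, we can fix $n$ so large that
\[
 \|e^{-i(t-t_0)M}f_{t_0}-f_t\|_2\le\tfrac12\qquad\text{for all }t,t_0\in\R .
\]
For this $n$, $\|f_t\|_{H^s}\lesssim\langle t\rangle^s$. The choice $\omega_0=f_0$ gives $|\langle Q\omega(t),f_t\rangle|\ge\frac12$, which proves (i). The choice $\omega_0=f_{-t}$ gives $|\langle Q\omega(t),f_0\rangle|\ge\frac12$, which proves (ii).

\emph{Step 2: An explicit solution of the model at a center.}
We use the fact that the first angular mode around a vortex can be solved explicitly, which goes back to Smith and Rosenbluth \cite{SR}. Let $\beta\in C_c^\infty(0,\infty)$ and $\beta_\tau=e^{i\tau r^2/8}\beta$, and set
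\[
 J_\tau(r)=\int_r^\infty\frac{\beta_\tau(r')}{r'^2}\,dr',\qquad
 \mathsf w_\tau=\beta_\tau-4rJ_\tau,\qquad
 \mathsf p_\tau=\frac r2\int_r^\infty\Big(1-\frac{r^2}{r'^2}\Big)\beta_\tau(r')\,dr' .
\]
These functions vanish for large $r$. Near $r=0$, $\mathsf w_\tau$ is a multiple of $r$, and $\mathsf p_\tau$ is a combination of $r$ and $r^3$. Let $\Delta_1=\partial_r^2+r^{-1}\partial_r-r^{-2}$. Differentiation gives
\begin{equation}\label{eq:explicit}
 \Delta_1\mathsf p_\tau=\mathsf w_\tau,\qquad
 \partial_\tau\mathsf w_\tau=\frac{ir^2}8\mathsf w_\tau-i\mathsf p_\tau,\qquad
 r\,\mathsf w_1\overline{\mathsf w_0}=r\beta_1\overline{\beta_0}+\partial_r\big(4r^4J_1\overline{J_0}\big).
\end{equation}

\emph{Step 3: Transfer to the torus.}
For small $\delta$ and $0\le t\le\delta^{-2}$, define near the origin
\[
 \tilde\omega(t)=\delta^{-1}\mathsf w_{\delta^2t}(q/\delta)e^{i(\theta-t)},\qquad
 \tilde\psi(t)=\delta\,\mathsf p_{\delta^2t}(q/\delta)e^{i(\theta-t)} .
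\]
In this step the $O$-constants may depend on $\beta$. We have $(\partial_v^2+\partial_\theta^2)\tilde\psi=q^2\tilde\omega$ and $\|\nabla_{v,\theta}\tilde\psi\|_\cy+\|q^2\tilde\omega\|_\cy=O(\delta)$. Both functions have zero angular mean, and on their support $\mathsf G-I$ and $\xi-1$ are $O(\delta^2)$. Hence $\|\Delta\tilde\psi-\tilde\omega\|_{H^{-1}}=O(\delta^3)$. By \eqref{eq:explicit},
\[
 \partial_t\tilde\omega+L\tilde\omega=L_0(\Delta^{-1}\tilde\omega-\tilde\psi)-\frac{iq^2}8\tilde\psi=O(\delta^3)\quad\text{in }L^2 .
\]
Thus $e^{-itM}Q\tilde\omega(0)=Q\tilde\omega(t)+O(\delta)$ in $L^2$. Moreover, $(1-Q)\tilde\omega=O(\delta)$, because $\|\tilde\omega\|_{L^1}=O(\delta)$. Finally, $\mathbb PQ\tilde\omega(0)=-\mathbb P(M-1)Q\tilde\omega(0)=O(\delta^2)$.

In Euclidean polar coordinates $(r,\vartheta)$, let $\mathsf f=\mathsf w_0(r)e^{-i\vartheta}\in C_c^\infty(\R^2)$. Put $\mathsf f_\delta=\delta^{-1}\mathsf f(\cdot/\delta)$, regarded as a function on $\T^2$. By Proposition \ref{prop:DJ}(ii), $\|\mathsf f_\delta-\tilde\omega(0)\|_2=O(\delta^2)$. Combining these estimates with the last identity in \eqref{eq:explicit}, we obtain
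\begin{equation}\label{eq:limit}
 \lim_{\delta\to0}\big|\langle\mathcal U(\delta^{-2})\mathsf f_\delta,\mathsf f_\delta\rangle\big|
 =2\pi\Big|\int_0^\infty e^{ir^2/8}|\beta|^2r\,dr\Big| .
\end{equation}

\emph{Step 4: The contradiction.}
Suppose that \eqref{eq:main} holds for some $s\ge4$. By interpolation with $s=0$, the bound in \eqref{eq:U} then holds for $s=4$. Since $\limsup\delta^4\|\mathsf f_\delta\|_{H^4}\lesssim\|\Delta^2\mathsf f\|_{L^2(\R^2)}$, \eqref{eq:limit} implies
\begin{equation}\label{eq:false}
 \Big|\int_0^\infty e^{ir^2/8}|\beta|^2r\,dr\Big|\le C\int_0^\infty|\Delta_1^2\mathsf w_0|^2r\,dr,
\end{equation}
with $C$ independent of $\beta$.

Take $\beta=r^3h$, where $h=\varphi(\Lambda^{-1}\log r)$ and $\varphi\in C_c^\infty(-2,2)$ is real and equals one on $[-1,1]$. With $D=r\partial_r$, we compute
\[
 \Delta_1\mathsf w_0=r(D+4)(D+6)h,\qquad\Delta_1^2\mathsf w_0=r^{-1}D(D+2)(D+4)(D+6)h .
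\]
So the right side of \eqref{eq:false} is $O(\Lambda^{-1})$. On the left, substitute $u=r^2/8$ and integrate by parts four times. The integral becomes
\[
 2048\int_0^\infty e^{iu}\,\partial_u^4(u^3h^2)\,du .
\]
The integrand is $O(1/u)$ and vanishes for $e^{-2\Lambda}<8u<e^{2\Lambda}$. On the region of small $u$ we may replace $e^{iu}$ by $1$, with an error $O(e^{-2\Lambda})$, and the resulting integral equals $6$. One more integration by parts shows that the region of large $u$ contributes $O(e^{-2\Lambda})$. The left side of \eqref{eq:false} therefore has a positive limit as $\Lambda\to\infty$. This contradiction proves (iii). \qed

\begin{remark}\label{rem:passive}
For the transport group $e^{-tL_0}(1-\Pi_0)$, the limit \eqref{eq:limit} holds with $\mathsf w_\tau=\beta_\tau$. Take $\beta=rh$. Then $\int|\Delta_1\beta|^2r\,dr=O(\Lambda^{-1})$, while $\int e^{ir^2/8}|\beta|^2r\,dr\to-32$ by the same computation. So this group does not decay like $t^{-2}$ from $H^2$ to $H^{-2}$, and the second estimate in \eqref{eq:main12} depends on the nonlocal term of $L$.
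\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} A. P. Bassom and A. D. Gilbert, \emph{The spiral wind-up of vorticity in an inviscid planar vortex}, J. Fluid Mech. 371 (1998), 109--140.

\bibitem{BCV} J. Bedrossian, M. Coti Zelati and V. Vicol, \emph{Vortex axisymmetrization, inviscid damping, and vorticity depletion in the linearized 2D Euler equations}, Ann. PDE 5 (2019), Paper No. 4.

\bibitem{BCJ} R. Beekie, S. Chen and H. Jia, \emph{Uniform vorticity depletion and inviscid damping for periodic shear flows in the high Reynolds number regime}, Arch. Ration. Mech. Anal. 250 (2026), Paper No. 7.

\bibitem{BCJ2} R. Beekie, S. Chen and H. Jia, \emph{Optimal linear inviscid damping and vorticity depletion for non-monotonic shear flows}, arXiv:2610.08912.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

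\bibitem{DJ} J. Dahne and H. Jia, \emph{Dynamics of the linearized two-dimensional Euler equation around the symmetric dipole}, arXiv:2611.35351.

\bibitem{DJ2} J. Dahne and H. Jia, \emph{EulerDipoleEigenvalues}, 2026, \url{https://github.com/Joel-Dahne/EulerDipoleEigenvalues}.

\bibitem{GNRS} E. Grenier, T. T. Nguyen, F. Rousset and A. Soffer, \emph{Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method}, J. Funct. Anal. 278 (2020), 108339.

\bibitem{IJ} A. D. Ionescu and H. Jia, \emph{Linear vortex symmetrization: the spectral density function}, Arch. Ration. Mech. Anal. 246 (2022), 61--137.

\bibitem{JMP} A. Jensen, E. Mourre and P. Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

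\bibitem{LX} Z. Lin and M. Xu, \emph{Metastability of Kolmogorov flows and inviscid damping of shear flows}, Arch. Ration. Mech. Anal. 231 (2019), 1811--1852.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Inviscid dynamical structures near Couette flow}, Arch. Ration. Mech. Anal. 200 (2011), 1075--1097.

\bibitem{SR} R. A. Smith and M. N. Rosenbluth, \emph{Algebraic instability of hollow electron columns and cylindrical vortices}, Phys. Rev. Lett. 64 (1990), 649--652.

\bibitem{WZZ} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping for a class of monotone shear flow in Sobolev spaces}, Comm. Pure Appl. Math. 71 (2018), 617--687.

\bibitem{WZZ2} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping and vorticity depletion for shear flows}, Ann. PDE 5 (2019), Paper No. 3.

\bibitem{WZZhu} D. Wei, Z. Zhang and H. Zhu, \emph{Linear inviscid damping for the $\beta$-plane equation}, Comm. Math. Phys. 375 (2020), 127--174.

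\end{thebibliography}
\end{document}
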